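# Emission-independent distinguishability of quantum-corrected black holes illuminated by static thin accretions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two covariant black hole models of effective quantum gravity depend on a quantum parameter $\zeta$. For prescribed emission laws, the first has been found to look different from the Schwarzschild black hole and the second almost the same. In this paper we leave the emission and the mass of the comparison black hole free. We determine the $L^1$ distance $d$ from the exact image, with all its photon rings, to the set of Schwarzschild images. The two models turn out to obey the same laws. For a standard face-on disk that emits down to the horizon, $e^{-CM^2/\zeta^2}\le d\le e^{-cM^2/\zeta^2}$ at small $\zeta/M$, with positive constants $c$ and $C$. The quantum correction is thus invisible at every order of perturbation theory, although it is not exactly invisible. The upper bound extends to general static spherical deformations. For standard disks cut off at the innermost stable circular orbit or at the photon sphere, $d$ is exactly of order $\zeta^2/M^2$. For static spherical accretion, $d=0$ for every $\zeta$. Distinguishability is therefore governed by the accretion rather than by the choice of model.

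## I. Introduction

Gravitational-wave detections [1] and the images of M87* and Sgr A* [2] have opened the strong-field region of black holes (BHs) to observation. General relativity predicts singularities inside these objects, which motivates effective corrections such as those suggested by loop quantum gravity. Zhang, Lewandowski, Ma and Yang obtained two corrected solutions that respect general covariance [3], here called BH-I and BH-II. Their quasinormal modes, shadows and lensing have been studied in [4–6].

Chen and Yang [7] computed the optical appearance of both BHs for three face-on thin disks and for static spherical accretion. At fixed mass and fixed emission law, they found that BH-I can be told from the Schwarzschild BH, whereas BH-II hardly can. More recently, the Lyapunov exponent of the photon sphere has been proposed as a way to lift shadow degeneracies in a family containing BH-I [8].

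On the other hand, the emission of a real source is not known in advance. Ring radii, lensing bands and Lyapunov exponents have been developed as probes that depend little on it [9–14]. They presuppose that the rings can be identified, while an image records only the sum of the rings and the direct emission. Degeneracies between geometry and emission have been explored numerically, within parametrized families, for spherical flows [15, 16] and for thin disks [17]. Exact degeneracies of the shadow were studied in [18]. To our knowledge, no earlier work determines how closely a Schwarzschild BH with an *arbitrary* nonnegative emission profile can reproduce the full image of another BH.

We answer this question for all the accretion models of [7]. Let $d$ be the smallest possible flux of the absolute difference between the two images, and let $z=\zeta^2/(27M^2)$. For both BH-I and BH-II we prove the following.

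| Accretion | Distance to the Schwarzschild images | Range |
|---|---|---|
| Disk emitting down to the horizon (Profile-III) | $e^{-C/z}\le d\le e^{-c/z}$ | small $z$ |
| Disk with a sharp inner edge (Profiles-I and II) | $cz\le d\le Cz$ | small $z$ |
| Static spherical accretion | $d=0$ | all $z$ |

The first line is the main result. It arises because the direct emission can absorb a change in the rings, at the price of new rings that must be absorbed in turn. This process is governed by an expanding map, and it fails only on an exponentially small part of the screen.

The paper is arranged as follows. In Sec. II we bring the photon orbits to a common form. In Sec. III we invert the thin-disk imaging map and prove the first two lines of the table. Section IV treats spherical accretion, and Sec. V concludes. We set $G=1$ and the speed of light to one. The letters $c$ and $C$ denote positive constants that may change from line to line.

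## II. Quantum-corrected black hole spacetimes

The line element is
$$
ds^2=-f(r)\,dt^2+\frac{dr^2}{g(r)}+r^2d\Omega^2 . \tag{2.1}
$$
Put $f_S=1-2M/r$. Both models have $g=f_S+\zeta^2f_S^2/r^2$. BH-I has $f=g$, and BH-II has $f=f_S$ [3]. A photon of impact parameter $b$ obeys
$$
\left(\frac{dr}{d\phi}\right)^2=r^4\,\frac gf\left(\frac1{b^2}-\frac f{r^2}\right). \tag{2.2}
$$

Consider any metric (2.1) for which $f/r^2$ vanishes at the horizon and at infinity and has one critical point between them, a nondegenerate maximum $1/b_{\rm ph}^2$. We define a radial coordinate $x\in[0,3/2]$, decreasing in $r$, and a screen coordinate $p$ by
$$
b_{\rm ph}^2\frac f{r^2}=W(x)\equiv3x^2-2x^3,\qquad p=\frac{b_{\rm ph}}{\sqrt3\,b}. \tag{2.3}
$$
Infinity, the photon sphere and the horizon lie at $x=0$, $1$ and $3/2$. The critical curve is $p=p_c\equiv1/\sqrt3$. Equation (2.2) becomes
$$
\left(\frac{dx}{d\phi}\right)^2=n(x)^2\left(p^2-\frac W3\right),\qquad n=\frac{\sqrt3\,r^2}{b_{\rm ph}}\sqrt{\frac gf}\,\left|\frac{dx}{dr}\right|. \tag{2.4}
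$$
We assume that $n$ is positive and Lipschitz on $[0,3/2]$. The Schwarzschild BH has $x=3M/r$ and $n=1$, so we measure the deformation by
$$
\epsilon=\max|1/n-1| .
$$

Introduce a new angle by $d\psi=n\,d\phi$, and let a dot denote $d/d\psi$. Every ray traced back from the observer then solves
$$
\ddot x=x^2-x,\qquad x(0)=0,\qquad \dot x(0)=p . \tag{2.5}
$$
Thus every orbit is a Schwarzschild orbit with a reparametrized angle.

With $s=3M/r$, the two models give
$$
\begin{aligned}
\text{BH-I:}&\quad b_{\rm ph}=\frac{3\sqrt3M}{\sqrt{1+z}},\quad W(x)=\frac{W(s)+zW(s)^2}{1+z},\quad n=\sqrt{1+z}\,\frac{dx}{ds},\\
\text{BH-II:}&\quad b_{\rm ph}=3\sqrt3M,\quad x=s,\quad n=\sqrt{1+zW(x)} .
\end{aligned} \tag{2.6}
$$
For BH-I, $x$ is analytic in $(s,z)$ by the implicit function theorem. At $s=0$ and $s=1$ one first takes square roots, using $W=x^2(3-2x)$ and $1-W=(1-x)^2(1+2x)$. In both models, therefore,
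$$
n=1+z\,\nu(x)+O(z^2),\qquad \epsilon=O(z).
$$
At the photon sphere $n(1)=\sqrt{1+2z}$ for BH-I and $n(1)=\sqrt{1+z}$ for BH-II. Hence $\nu(1)=1$ and $\nu(1)=1/2$, respectively.

We also need the orbit equation in the coordinate $s$:
$$
3\left(\frac{ds}{d\phi}\right)^2=3p^2-W(s)+zQ,\qquad Q_{\rm I}=3p^2-W^2,\quad Q_{\rm II}=W(3p^2-W). \tag{2.7}
$$

## III. Rings and images of quantum-corrected BHs with static accretion disks

### A. Photon trajectories and transfer functions

As in [7, 9], the disk is static, optically and geometrically thin, and seen face-on. We write its redshifted profile as $J(x)=f^2I_{\rm em}$. Let $x(\psi;p)$ solve (2.5) up to the angle $\Psi(p)$ at which it first reaches $0$ or $3/2$. The $m$-th crossing of the disk occurs at $\phi_m=(m-\frac12)\pi$, so the image is
$$
I(p)=\sum_{m:\ \psi_m<\Psi}J\big(x(\psi_m;p)\big),\qquad \int_0^{\psi_m}\frac{d\psi}{n}=\phi_m . \tag{3.1}
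$$

For the Schwarzschild BH, $\psi_m=\phi_m$. Its transfer functions are $X_m(p)=x(\phi_m;p)$, defined on the bands $B_m=\{p:\Psi(p)>\phi_m\}$. We call $B=B_2$ the lensing band.

Our only numerical input is the published location of two Schwarzschild bands [7, 9]: $B_2$ lies in $5.01M<b<6.17M$, and $B_3$ lies in $b<5.23M$. This gives
$$
\overline B\subset(0.48,\,0.6),\qquad 3p^2>0.987\ \text{ on }B_3 . \tag{3.2}
$$
We also use the classical law [19]
$$
\Psi(p)=L(p)+O(1)\quad\text{near }p_c,\qquad L(p)=\ln\frac{2}{|p-p_c|} .
$$
Set $y=\partial_px$, $\kappa=\sqrt{0.1}$ and $A=[0.55,0.77]$. For the Schwarzschild BH, $A$ is roughly the annulus $3.9M<r<5.5M$.

**Lemma 1.**

(a) $y>0$ for $0<\psi\le\Psi$. The $B_m$ are nested intervals containing $p_c$, and $B_1=(0,p_h)$ for some finite $p_h$. Each $X_m$ is an increasing diffeomorphism of $B_m$ onto $(0,3/2)$.

(b) For $p\in[0.48,0.6]$, we have $0.556<X_1<0.769$ and $y(\phi_1)<2$.

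(c) If $m\ge2$ and $X_m(p)\le0.77$, then the $m$-th crossing is the last one.

(d) For $p\in[0.48,0.6]$, we have $y\ge ce^{\kappa\psi}$ on $[\phi_1,\Psi]$. If $m\ge2$ and $X_m(p)\in A$, then $y(\phi_m)\ge1.4\times2.7^{m-1}$.

*Proof.* (a) We have $\ddot y=(2x-1)y$, $y(0)=0$ and $\dot y(0)=1$. Therefore
$$
\frac{d}{d\psi}(x\dot y-\dot xy)=x^2y .
$$
So $y/x$ increases and $y$ stays positive, including at the endpoint. It follows that $\Psi'=-y/\dot x$ is positive for $p<p_c$ and negative for $p>p_c$. Moreover, $\Psi$ tends to $\pi$, $\infty$ and $0$ as $p$ tends to $0$, $p_c$ and $\infty$. This proves (a).

(b) Write (2.5) as
$$
x=p\sin\psi+\int_0^\psi\sin(\psi-t)\,x(t)^2\,dt .
$$
On $[0,\pi/2]$ this gives $x\ge p\sin\psi$ and $\dot x>0$. Concavity gives $x\le p\psi$ as long as $x\le1$. Hence
$$
p+p^2/3\le X_1\le p+(\pi^2/4-2)\,p^2, \tag{3.3}
$$
where the upper bound requires $x\le1$ on $[0,\pi/2]$. This holds for $p\le0.6$, and the bounds on $X_1$ follow. Then $\ddot y\le0.54\,y$ on $[0,\pi/2]$, so
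$$
y(\phi_1)\le\frac{\sinh(\sqrt{0.54}\,\pi/2)}{\sqrt{0.54}}<2 .
$$

(c) Suppose that $p\in B_{m+1}\subset B_3$. Since $W(0.77)<0.866$, Eq. (3.2) gives $|\dot x|>0.2$ wherever $x\le0.77$. The ray therefore reaches $x=0.77$ at an angle below $\pi/2+0.22/0.2<\pi$. So $\phi_m$ lies on the outgoing leg. By symmetry about the turning point, less than $\pi$ remains before the ray escapes. This contradicts $p\in B_{m+1}$.

(d) The integral equation for $y$ gives $y\ge\sin\psi$ on $[0,\pi]$, and then $\dot y(\phi_1)\ge4p/3\ge0.64$. From $\phi_1$ onward, $\ddot y\ge\kappa^2y$ as long as $x\ge0.55$. On this stretch $\dot y>0$ and
$$
y(\phi_1+t)\ge\cosh\kappa t+2\sinh\kappa t .
$$
Since $e^{\kappa\pi}>2.7$, the second claim follows.

A scattered ray ends with a stretch on which $x<0.55$. By symmetry and (b), its length is at most some $t_0<\pi/2$. There $\ddot y\ge-y$, so $y$ drops by at most a factor $\cos t_0$. This proves the first claim. ∎

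Next we control the sum over all rings. If $t_1\ge1$ and $t_{m+1}-t_m\ge1$, averaging over the disjoint intervals $[t_m-1,t_m]$ gives
$$
\sum_{t_m\le\Psi}|u(t_m)|\le\int_0^\Psi(|u|+|\dot u|)\,d\psi . \tag{3.4}
$$
For $\epsilon\le1/2$, both $\phi_m$ and $\psi_m$ satisfy these spacing conditions.

**Lemma 2.** Let $\epsilon\le1/2$.

(a) Suppose that $J$ has Lipschitz constant $\Lambda$ and vanishes at $0$ and $3/2$. Let $E$ be the image (3.1) minus the Schwarzschild image of the same function $J$. Then $|E(p)|\le4\Lambda\epsilon\,\Psi(p)$.

(b) If $J$ is bounded and $|J(x)-J(1)|\le\Lambda|x-1|$, then near $p_c$
$$
I(p)=\frac{J(1)}{\pi n(1)}\,L(p)+O(1). \tag{3.5}
$$
The remainder is bounded in terms of $\sup|J|$, $\Lambda$ and the Lipschitz constant of $n$.

*Proof.* (a) For $\psi>\Psi$, continue $J(x(\psi))$ by zero and $n$ by one. Then $|\psi_m-\phi_m|\le\epsilon\Psi$ for all $m$. Interpolate linearly between $\phi_m$ and $\psi_m$, and apply (3.4) to $\dot x$ at the interpolated points. This gives
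$$
|E|\le\Lambda\epsilon\Psi\int_0^\Psi(|\dot x|+|\ddot x|)\,d\psi .
$$
On every ray $\int|\dot x|\le2$ and $\int|\ddot x|\le2p_c$, which proves (a).

(b) For $p\in B$ we have $\int_0^\Psi|x-1|\,d\psi\le C$. On captured rays this follows from $|\dot x|\ge|x-1|/\sqrt3$. On scattered rays it follows from $x(1-x)=-\ddot x$, because $x<0.55$ only over a total angle less than $\pi$.

The number of crossings is thus $\Psi/(\pi n(1))+O(1)$. By (3.4), $\sum_m|x(\psi_m)-1|\le C$. Equation (3.5) follows. ∎

### B. The Schwarzschild emission profile of a given image

We describe a Schwarzschild disk with profile $J_S$ by its direct image $K=J_S\circ X_1$. This function vanishes on $p\ge p_h$, the inner shadow [20]. The full image is $(1+T)K$, where
$$
TK=\sum_{m\ge2}\mathbf 1_{B_m}\,K\circ T_m,\qquad T_m=X_1^{-1}\circ X_m . \tag{3.6}
$$
The flux element is $2\pi b\,|db|=\frac{2\pi}3b_{\rm ph}^2\,dp/p^3$, so we use the norm $\|I\|=\int|I|\,dp/p^3$.

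Let the comparison BH have critical impact parameter $\lambda b_{\rm ph}$. In its screen coordinate $q=\lambda p$, the given image is $I^\lambda(q)=I(q/\lambda)$. We define
$$
d=\inf_{1/2\le\lambda\le2}\ \inf_{K\ge0}\ \lambda^2\,\big\|I^\lambda-(1+T)K\big\| . \tag{3.7}
$$
The mass is thus free within a factor of two, and the profile is any nonnegative measurable function. The flux of the absolute difference of two images also bounds the difference of their visibilities on every baseline.

Put $\Delta_m=T_m^{-1}(B)$ for $m\ge2$. By Lemma 1(b) and (c), the $m$-th crossing is the last one on $\Delta_m$. The $\Delta_m$ are therefore disjoint, and $\Psi\le\phi_{m+1}$ on $\Delta_m$. On their union $\Delta\subset B$ we define a single map $S:\Delta\to B$ by $S=T_m$ on $\Delta_m$. Since
$$
T_m'(p)=\frac{y(\phi_m;p)}{y(\phi_1;T_mp)},
$$
Lemma 1(b) and (d) give
$$
\frac1{S'}\le w_m\equiv\frac2{1.4\times2.7^{m-1}}\ \text{ on }\Delta_m,\qquad \sum_{m\ge2}w_m<0.85 . \tag{3.8}
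$$
The same formula for $T_m'$, with the first claim of Lemma 1(d), shows that $T$ is bounded from $L^1(B_1,dp)$ to $L^1(B,dp)$.

Now let $I\ge0$ be integrable with respect to $dp$. The equation $(1+T)K=I$ on $B_1$ says that $K=I$ outside $B$, and that on $B$
$$
K+\mathbf 1_\Delta\,K\circ S=F,\qquad F=I-T(\mathbf 1_{B_1\setminus B}\,I). \tag{3.9}
$$
By (3.8), the map $K\mapsto\mathbf 1_\Delta K\circ S$ is a contraction of $L^1(B,dp)$. So there is a unique integrable solution, which depends boundedly on $I$. On $B$ it is
$$
K(p)=\sum_{j\ge0}(-1)^jF(S^jp), \tag{3.10}
$$
where the sum runs up to and including the first point of the orbit outside $\Delta$.

Outside the inner shadow, every image is thus a Schwarzschild image of a *signed* profile. The only obstruction there is the negative part $K_-$:
$$
\inf_{K'\ge0}\|I-(1+T)K'\|\ \asymp\ \int_BK_-\,dp+\|\mathbf 1_{p\ge p_h}I\| . \tag{3.11}
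$$
Here $\asymp$ means equality up to absolute constant factors. For the upper bound take $K'=\max(K,0)$. For the lower bound use $K_-\le|K-K'|$ and the boundedness of $(1+T)^{-1}$.

### C. Optical appearance of disks with continuous emission

We first show that the obstruction is exponentially small. The result applies to any metric of the class in Sec. II.

**Theorem 1.** Let $\epsilon\le1/2$. Let $J\ge0$ have Lipschitz constant $\Lambda$, vanish at $0$ and $3/2$, and satisfy $J\ge k>0$ on $A$. Suppose that the image $I$ vanishes for $p\ge p_h$. Then for every $\tau\in(0,k]$, the Schwarzschild BH with the same $b_{\rm ph}$ has a profile $J_S\ge0$, with image $I_S$, such that
$$
\sup|J_S-J|\le\max(\tau,6\pi\Lambda\epsilon),\qquad
\|I-I_S\|\le C\Lambda\epsilon\,\exp\left(-\frac{\tau}{1000\,\Lambda\epsilon}\right). \tag{3.12}
$$
The constant $C$ is absolute.

*Proof.* Put $K_0=J\circ X_1$, and let $K_0+D$ be the signed solution for $I$. Then $(1+T)D=E$.

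Outside $B$ we have $\Psi\le3\pi/2$, so Lemma 2(a) gives $|D|=|E|\le6\pi\Lambda\epsilon$. On $B$, the source in (3.9) is $E-T(\mathbf 1_{B_1\setminus B}E)$. Fewer than $\Psi/\pi$ terms enter $T$, so this source is bounded by $10\Lambda\epsilon\Psi$. By (3.10),
$$
|D|\le10\Lambda\epsilon\,Z,\qquad Z(p)=\sum_j\Psi(S^jp) .
$$

We show that $Z$ has an exponential moment, by a weighted form of the escape estimate for expanding maps with holes [21]. Take $t=1/100$. Let $a_j$ be the integral of $e^{tZ}$ over those points of $B$ whose orbit leaves $\Delta$ after exactly $j$ steps. By (3.8), almost every orbit leaves $\Delta$.

The integral $a_0$ is finite because $\Psi$ diverges only logarithmically. On $\Delta_m$ we have $Z=\Psi+Z\circ S$ and $\Psi\le\phi_{m+1}$. Changing variables by $S$ gives
$$
a_{j+1}\le a_j\sum_{m\ge2}w_me^{t\phi_{m+1}}=\frac{2}{1.4}\,\frac{e^{5\pi t/2}}{2.7-e^{\pi t}}\,a_j\le0.93\,a_j .
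$$
Hence $\int_Be^{tZ}dp\le C$.

On $B$, replace $D$ by its truncation to $[-\tau,\tau]$, and leave it unchanged elsewhere. The resulting direct image is nonnegative, because $K_0\ge k$ on $B$ and $K_0+D=I$ outside $B$. It satisfies the first bound in (3.12). The error in the full image is at most
$$
C\int_B(|D|-\tau)_+\,dp\le C\Lambda\epsilon\,e^{-t\tau/(10\Lambda\epsilon)}\int_Be^{tZ}dp .
$$
This is the second bound. ∎

Taking $\tau=k$ gives $d\le e^{-c/\epsilon}$ for small $\epsilon$. Taking $\tau=\sqrt\epsilon$ shows that even a uniformly small change of the profile hides the deformation to all orders.

We now show that this rate cannot be improved in general. Let $p_*=X_1^{-1}(1)$ be the direct Schwarzschild image of the photon sphere. It lies outside $\overline B$. Define
$$
\mathcal D=\frac{J(1)}{n(1)}-I(p_*) . \tag{3.13}
$$
By (3.5), $\mathcal D$ compares the logarithmic peak of the image with the peak that a Schwarzschild BH would produce from the brightness seen at $p_*$.

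**Theorem 2.** Consider a family with $J\ge0$, $J(0)=J(3/2)=0$, $J(1)$ bounded away from zero, and $J$ and $n$ uniformly Lipschitz. If $\epsilon$ is small enough and $\mathcal D\ne0$, then $d\ge e^{-C/|\mathcal D|}$.

*Proof.* Note that $\mathcal D=O(\epsilon)$. Take any $\lambda\in[1/2,2]$ and $K'\ge0$. Put $H=(1+T)K'$ and $\delta=\|I^\lambda-H\|$. All errors below are measured in $L^1((0,2),dq)$.

*Step 1: the comparison profile may be taken bounded.* The maps $T_2^{-1}$ and $T_3^{-1}$ extend continuously to $[0,p_h]$. A fixed point of $T_m^{-1}$ lies in $\Delta_m$, so they have no common fixed point.

By compactness, there is an interval $N$ centered at $\lambda p_c$, of length independent of $\lambda$, with the following property. For $m=2$ or $m=3$, the set $T_m^{-1}(N\cap B_1)$ is disjoint from $N$.

Outside $N$ we have $I^\lambda\le C_0$ for a uniform constant $C_0$. Positivity gives $K'\le H$ outside $N$, and $K'\le H\circ T_m^{-1}$ on $N\cap B_1$. Hence $\int(K'-C_0)_+\,dq\le C\delta$.

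So $K''=\min(K',C_0)$ reproduces $I^\lambda$ with error at most $C\delta$. Its image satisfies
$$
(1+T)K''\le C(1+L). \tag{3.14}
$$
Put $\ell=a/|\mathcal D|$, where $a$ is a large constant fixed in Step 3.

*Step 2: the case $|\lambda-1|\ge e^{-\ell}$.* Consider the interval $|q-\lambda p_c|<e^{-R\ell}$ with $R\ge2$. There (3.5) gives $I^\lambda\ge cR\ell-C$, while (3.14) gives $(1+T)K''\le C(1+\ell)$. For a sufficiently large constant $R$, the difference exceeds one. Thus $\delta\ge ce^{-R\ell}$.

*Step 3: the case $|\lambda-1|<e^{-\ell}$.* Choose a fixed neighborhood of $p_*$ whose closure misses $\overline B$. There $K'=H$, and $I^\lambda$ is a direct image only and is uniformly Lipschitz. We may therefore replace $K''$ by $I^\lambda$ on this neighborhood, keeping the error below $C\delta$.

Lemma 2(b) with $n=1$ then gives, near $p_c$,
$$
(1+T)K''=\frac{I(p_*/\lambda)}{\pi}\,L+O(1) .
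$$
On the interval $2e^{-\ell}<q-p_c<3e^{-\ell}$, both $L(q)$ and $L(q/\lambda)$ equal $\ell+O(1)$. Also $I(p_*/\lambda)=I(p_*)+O(e^{-\ell})$. On this interval, therefore,
$$
|I^\lambda-(1+T)K''|\ge|\mathcal D|\,\ell/\pi-C=a/\pi-C .
$$
For $a$ large enough this exceeds one, and $\delta\ge ce^{-\ell}$. ∎

We apply both theorems to Profile-III of [7]. In units $M=1$ it is
$$
I_{\rm em}\propto\frac\pi2-\arctan(r-r_{\rm isco}+1),\qquad r>2 .
$$
The radius $r_{\rm isco}=6+O(z)$ of the innermost stable circular orbit depends smoothly on $z$. So $J$ is smooth in $(x,z)$, vanishes at both ends, and is positive between them.

For $p\ge p_h$, Eq. (2.7) has $Q\ge0$. The ray then reaches the horizon after an angle at most $\Psi(p)\le\pi/2$, and the image vanishes. Theorem 1 therefore applies to both models.

It remains to compute $\mathcal D$. On the ray $p_*$ we have $x(\psi_1)=1+\sigma z+O(z^2)$, where
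$$
\sigma=\dot x(\phi_1)\int_0^{\phi_1}\nu\,d\psi .
$$
Consequently
$$
\mathcal D=J(1)\,[\beta\sigma-\nu(1)]\,z+O(z^2), \tag{3.15}
$$
with
$$
\beta=-\frac{J'(1)}{J(1)}\bigg|_{z=0}=4-\frac{3/5}{\pi/2+\arctan2}>3.7 .
$$

The upper bound in (3.3) gives $p_*>0.74$. Hence $\dot x(\phi_1)=(p_*^2-1/3)^{1/2}>0.46$. Expanding the angle needed to reach the photon sphere, once with (2.4) and once with (2.7), gives
$$
\int_0^{\phi_1}\nu\,d\psi=\frac12\int_0^{\phi_1}\frac{Q}{3p_*^2-W}\,d\psi .
$$

- For BH-I the integrand on the right is at least one. So $\sigma>0.46\,\pi/4$, and $\beta\sigma>1.3>\nu(1)$.
- For BH-II the integrand is $W$. Concavity gives $x\ge2\psi/\pi$, and $\int_0^1W\,dx=1/2$. So $\sigma>0.46\,\pi/8$, and $\beta\sigma>0.66>\nu(1)$.

In both cases $\mathcal D\ge cz$ for small $z$. We have proved the main result.

**Corollary.** For BH-I and for BH-II with Profile-III, and all sufficiently small $\zeta/M\neq0$,
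$$
e^{-CM^2/\zeta^2}\le d\le e^{-cM^2/\zeta^2}. \tag{3.16}
$$

### D. Optical appearance of disks with a sharp inner edge

In units $M=1$, the other two profiles of [7] are:

- Profile-I: $I_{\rm em}\propto(r-r_{\rm isco}+1)^{-2}$ for $r>r_{\rm isco}$.
- Profile-II: $I_{\rm em}\propto(r-2)^{-3}$ for $r>3$.

Each vanishes inside its edge $x_0$, which is $1/2+O(z)$ for Profile-I and $1$ for Profile-II. At $z=0$, $J$ increases strictly with $x$ up to the edge, where it reaches a value $J_*$. In particular $J_*>\sup_AJ$.

**Theorem 3.** For BH-I and for BH-II with Profile-I or Profile-II, $cz\le d\le Cz$ for all sufficiently small $z$.

*Proof.*

*Step 1: the upper bound.* Take $\lambda=1$, with $K'=J\circ X_1$ on $B$ and $K'=I$ elsewhere. The error is at most $C\int|E|\,dp$.

Since $|\psi_m-\phi_m|\le2\epsilon\phi_m$, the $m$-th term of $E$ is bounded by the variation of $J(x(\psi))$ over $|\psi-\phi_m|\le2\epsilon\phi_m$. Integrate first over $p$ at fixed $\psi$, using $dp=dx/y$. For $m=1$ use $y\ge\sin\psi$, and for $m\ge2$ use Lemma 1(d). We obtain
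$$
\int|E|\,dp\le C\,{\rm Var}(J)\sum_m\epsilon\,\phi_me^{-\kappa\phi_m/2}\le Cz .
$$
This also shows that the image converges in $L^1(dp)$ as $z\to0$.

*Step 2: reduction to $\lambda$ near one.* Let $e_m(z)$ be the value of $p$ at which the $m$-th crossing hits the edge $x_0$. It is smooth in $z$ because $y>0$. We claim that at $z=0$ no $K'\ge0$ reproduces the image exactly when $\lambda\ne1$.

For Profile-II the image is unbounded at $p_c$ and nowhere else. Step 1 of Theorem 2, with $\delta=0$, shows that $K'$ is bounded. Its image can then be unbounded only at $q=p_c$, so $\lambda=1$.

For Profile-I, Lemma 1(b) and (c) show that each ray meets the emitting region at most once. So $I\le J_*$. The essential upper limit of $I$ equals $J_*$ only at the points $e_m$ and at their limit $p_c$.

By (3.3), $e_1<0.44$, and so $p_c/e_1>0.6/0.48$. Hence some point $q=\lambda e_j$ lies outside $\overline B$. Near it $K'=I^\lambda$, which forces $q\le p_h$.

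The inequality $I^\lambda\ge K'\circ T_m$ now shows that $I^\lambda$ has upper limit $J_*$ at every point $T_m^{-1}q$. These points accumulate at $p_c$, while the points $\lambda e_m$ accumulate only at $\lambda p_c$. Again $\lambda=1$.

By (3.11), continuity in $L^1(dp)$ and compactness, the error stays bounded below for small $z$ when $\lambda$ is outside any fixed neighborhood of one.

*Step 3: a displaced edge forces a negative profile.* Fix $m\ge2$, and let $(z,\lambda)\to(0,1)$. The true $m$-th edge lies at $\lambda e_m(z)$. The direct image predicts a Schwarzschild edge at $T_m^{-1}(\lambda e_1(z))$. The two are separated by a strip of width $|\mu_m|$, where
$$
\mu_m=\lambda e_m(z)-T_m^{-1}\big(\lambda e_1(z)\big).
$$

A neighborhood of $e_m(0)$ misses $\Delta$. Indeed, the last crossing there has $x<0.55$ for Profile-I and $x>0.77$ for Profile-II. So on the strip, the signed solution for $I^\lambda$ is $K=F$.

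The ray $e_m(0)$ meets the edge only at its $m$-th crossing. In the limit, all other ring terms therefore cancel in (3.9). Exactly one of the two $m$-th terms is present on the strip. Writing $K_0=J\circ X_1$ at $z=0$, we get uniformly on the strip
$$
K=K_0\pm J_*+o(1).
$$

With the minus sign, $K\le-c$ on the strip, since $J_*>\sup_AJ$.

With the plus sign, consider the preimage of the strip under $T_2$, which lies in $\Delta_2$. There $F=I^\lambda=K_0+K_0\circ T_2+o(1)$. Equation (3.9) then gives $K=K_0-J_*+o(1)\le-c$.

In either case, $\int_BK_-\,dp\ge c_m|\mu_m|$ with $c_m>0$.

*Step 4: two edges cannot be matched at once.* Let $y_m$ and $\dot x_m$ be the values of $y$ and $\dot x$ at $\phi_m$ on the ray $e_m(0)$. Let $N_m=\int_0^{\phi_m}\nu\,d\psi$ along the same ray. Differentiating $x(\psi_m;e_m)=x_0$ at $(z,\lambda)=(0,1)$ gives
$$
\partial_\lambda\mu_m=e_m-\frac{y_1}{y_m}\,e_1,\qquad
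\partial_z\mu_m=\frac{\dot x_1N_1-\dot x_mN_m}{y_m}.
$$
As $m\to\infty$, $y_m$ grows exponentially and $N_m=\nu(1)\phi_m+O(1)$. Hence $\partial_\lambda\mu_m\to p_c$ and $\partial_z\mu_m\to0$.

The numerator of $\partial_z\mu_m$ is nonzero for large $m$:

- For Profile-I, $\dot x_m\to-1/\sqrt6$, so the numerator tends to $+\infty$.
- For Profile-II, $\dot x_m^2=e_m^2-p_c^2=O(e^{-\phi_m})$, so the numerator tends to $\sigma>0$.

Fix such an $m$, and take $m'$ much larger. The Jacobian of $(\mu_m,\mu_{m'})$ with respect to $(z,\lambda)$ is then nonzero. Both functions vanish at $(0,1)$, so nearby
$$
|\mu_m|+|\mu_{m'}|\ge c\,(z+|\lambda-1|).
$$
Together with Steps 2 and 3 and Eq. (3.11), this gives $d\ge cz$. ∎

Thus, for these disks, BH-II differs from every Schwarzschild competitor at the same order as BH-I, although its horizon, photon sphere and shadow are exactly classical.

## IV. Rings and images of quantum-corrected BHs with static spherical accretions

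For a static, optically thin spherical flow with emissivity $j(r)\ge0$, the image is the integral of $f^2j$ over the proper length of the ray [7, 22]. Equation (2.2) gives
$$
I=\int_{\rm ray}\frac{f^2j\,|dr|}{\sqrt{g\,(1-b^2f/r^2)}} .
$$
From (2.3) and (2.4) we have
$$
f=\frac{r^2W}{b_{\rm ph}^2},\qquad \left|\frac{dr}{dx}\right|=\frac{\sqrt3\,r^2}{b_{\rm ph}\,n}\sqrt{\frac gf} .
$$
Substitution yields
$$
I(p)=\frac{\sqrt3}{b_{\rm ph}^4}\int_{\rm ray}\frac{r^5j}{n}\;\frac{W^{3/2}\,|dx|}{\sqrt{1-W/(3p^2)}} . \tag{4.1}
$$
The path in $x$ depends only on $p$. The metric and the emissivity therefore enter only through $b_{\rm ph}$ and the single function $r^5j/n$. This proves the following statement.

**Theorem 4.** Every metric of the class in Sec. II, with any emissivity $j\ge0$, has exactly the image of a Schwarzschild BH. Its mass and emissivity are
$$
M_*=\frac{b_{\rm ph}}{3\sqrt3},\qquad j_*(r_*)=\left(\frac r{r_*}\right)^5\frac{j(r)}{n(x)},\qquad r_*=\frac{3M_*}{x}. \tag{4.2}
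$$
In particular, $d=0$ for BH-I and BH-II at every $\zeta$.

For BH-II the mass is unchanged and $j_*=j/\sqrt{1+zW}$. For BH-I, $M_*=M/\sqrt{1+z}$, and $j_*/j$ is a smooth positive function that tends to one at infinity. The smaller shadow and the extra brightness of BH-I found in [7] can therefore be absorbed exactly into the mass and the emissivity. This is an exact counterpart, for static flows, of the degeneracies found numerically in [15, 16].

## V. Conclusion

In this paper we have determined how far the images of two covariant quantum-corrected BHs lie from the set of Schwarzschild images, when the emission is arbitrary and the mass is known within a factor of two. The distance vanishes for static spherical accretion. It lies between two exponentials in $-M^2/\zeta^2$ for the disk that emits down to the horizon. It is of order $\zeta^2/M^2$ for the two disks with a sharp edge. The same three laws hold for BH-I and BH-II, so the contrast between them found in [7] depends on prior knowledge of the mass or of the emission.

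Theorem 1 is not specific to quantum gravity. It applies to any small static spherical deformation with one photon sphere, provided that the Lipschitz emission profile covers the annulus $A$ and the Schwarzschild inner shadow stays dark. In that setting, a first-order change of the Lyapunov exponent need not produce a first-order signal in the total intensity. A ring-based test must then draw on additional information, such as regularity of the profile, variability or polarization.

Our results have three limitations. The thin-disk rates are asymptotic in $\zeta/M$, and their constants are not optimized, so they give no numerical forecast for $\zeta$ comparable to $M$. The mimicking profile of Theorem 1 is uniformly close to the true one for small $\tau$, but we do not bound its derivatives. Finally, we have treated only face-on disks around nonrotating BHs, and the corresponding rates with inclination or spin remain to be found.
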